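\documentclass{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{question}{Central Question}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqp}{=^{+}}
\newcommand{\lep}{\le^{+}}
\newcommand{\gep}{\ge^{+}}

\begin{document}

\title{Communication Complexity of Secret Key Agreement\\ for Every Complexity Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties holding strings $x$ and $y$ can turn their algorithmic mutual information into a secret key if Alice sends about $C(x|y)$ bits or Bob sends about $C(y|x)$ bits. G\"urp\i nar and Romashchenko proved, for one symmetric complexity profile and keys of superlogarithmic length, that the total communication cannot be smaller in the worst case.

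We determine the whole worst-case trade-off, for every profile and with logarithmic precision. On suitable inputs, even a key of large constant length forces Alice alone to send $C(x|y)-O(\log n)$ bits or Bob alone to send $C(y|x)-O(\log n)$ bits. Moreover, however long the parties talk, one of them must learn essentially the entire input of the other. Such inputs can be obtained from any biregular bipartite graph with a short description. With precision $O(\log^2 n)$ they can be sampled in polynomial time. We also find the worst-case trade-off when the eavesdropper has side information.
\end{abstract}

\section{Introduction}

Alice holds a string $x$, Bob holds a correlated string $y$, and they wish to obtain a common secret key by talking over a channel that an eavesdropper can read. We put no limit on anybody's computing power, and we measure information by Kolmogorov complexity. The three numbers $C(x|y)$, $C(y|x)$, $I(x:y)$ form the \emph{complexity profile} of the inputs. Our starting point is the following pair of results.

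\begin{theorem}[informal version]\label{th:known}
(a) \textup{(Romashchenko and Zimand \cite{RZ}.)} Given $n$-bit inputs and their profile, the parties can agree on a secret key of length $I(x:y)-O(\log n)$, and this length is optimal. It is enough that Alice sends $C(x|y)+O(\log n)$ bits, or that Bob sends $C(y|x)+O(\log n)$ bits.

(b) \textup{(G\"urp\i nar and Romashchenko \cite[Theorem~2]{GR}.)} Suppose that a protocol with private coins produces, with probability $>1/2$, a key of length $\omega(\log n)$ on all pairs whose profile is $(n/2,n/2,n/2)$ up to $O(\log n)$. Then on some such pair the parties send at least $n/2-O(\log n)$ bits in total.
\end{theorem}

Part (b) concerns one profile and bounds only the sum of the two contributions. Caillat-Grenier, Romashchenko and Zyavgarov \cite{CRZ} later showed, for a polynomial and a point on its graph, that one party must carry the whole load if the key has the \emph{maximal} length.

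For shorter keys this can fail even on the hard inputs of \cite{GR}, an incident point and line in the plane over $\mathbb F_q$. Romashchenko \cite{R} showed that, if $q$ is a square, the parties can send $\frac12\log q$ bits each and obtain a key of length $\frac12\log q$. For prime $q$ he proved that the same budgets give a key of length at most about $\frac37\log q$. That paper also asks whether the load can always be shared evenly when the key need not be optimal. This is a special case of the following problem.

\begin{question}
Given a complexity profile, a budget for Alice's messages and a budget for Bob's messages, how long a key can the parties guarantee?
\end{question}

We fix the model before giving the answer.

\smallskip\noindent
\textbf{Clarification 1: the transcript.} Protocols may use private and public coins and any number of rounds. The transcript $t$ contains everything the eavesdropper sees: the description of the protocol with its parameters, the public coins, and the messages. Only the messages count as communication. We write $\ell_A,\ell_B$ for the numbers of bits sent by Alice and Bob in a run. A uniform protocol with parameters of $O(\log n)$ bits has a description of size $O(\log n)$, so its presence in $t$ matters only for keys of at most logarithmic length.

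\smallskip\noindent
\textbf{Clarification 2: secrecy.} A run \emph{yields $k$ secret bits} if both parties output the same string $z$ and $C(z|t)\ge k$. Our lower bounds do not need $z$ to be incompressible.

\smallskip\noindent
\textbf{Clarification 3: the inputs.} An \emph{$(a,b,c)$-graph} is a bipartite graph with parts $X=\{0,1\}^{a+c}$ and $Y=\{0,1\}^{b+c}$ in which every $x$ has $2^b$ neighbors and every $y$ has $2^a$ neighbors. For any integers $a,b,c\ge0$, an example is the \emph{common prefix graph}, which joins $x$ and $y$ when their first $c$ bits agree. A \emph{copy} of a graph is obtained by permuting $X$ and permuting $Y$. A \emph{mixture of $D$ copies} is the distribution of a uniformly random edge of a copy chosen uniformly from a list of $D$ copies. The parties know the list but are not told which copy was chosen.

Throughout, $n\ge2$ is an integer with $a+b+c\le n$, the error $\eps$ is a negative power of two, and $\lambda:=\log(n/\eps)$.

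\begin{theorem}\label{th:main}
Let $G$ be an $(a,b,c)$-graph of complexity $O(\log n)$. There are a number $\Delta=O(\lambda)$ and a mixture $\mu$ of $\poly(n/\eps)$ copies of $G$, with $C(\mu)=O(\lambda)$, such that the following holds for $(x,y)$ drawn from $\mu$.

(a) With probability at least $1-\eps$, the profile of $(x,y)$ is within $\Delta$ of $(a,b,c)$.

(b) For every protocol and every $k$, outside an event of probability $\eps+O(2^{-k})$, each run that yields $k$ secret bits satisfies
\begin{align}
&\ell_A\ge a-\Delta,\qquad C(x|y,t)\le\Delta,\qquad C(x|t)\le c+\Delta,\label{eq:alice}\\
\text{or}\qquad&\ell_B\ge b-\Delta,\qquad C(y|x,t)\le\Delta,\qquad C(y|t)\le c+\Delta.\label{eq:bob}
\end{align}
\end{theorem}

In \cite{RZ,GR} the parties also receive the exact profile of their inputs. The bound survives this extra information.

\begin{corollary}\label{cor:worst}
Let $a,b,c$ be integers and let $n$ be large. Suppose that a protocol, given the exact profile as a public parameter, yields $4\log\log n$ secret bits with probability $>1/2$ on every pair in $X\times Y$ whose profile is $(a,b,c)$ up to $O(\log n)$. Then on some such pair, with probability $>1/3$, Alice sends at least $a-O(\log n)$ bits or Bob sends at least $b-O(\log n)$ bits.
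\end{corollary}

The case $a=b=c$ already strengthens Theorem~\ref{th:known}(b) and answers the question from \cite{R} in the negative. Together with Theorem~\ref{th:known}(a), the corollary answers the Central Question up to $O(\log n)$. The guaranteed key length is $I(x:y)$ if Alice's budget reaches $C(x|y)$ or Bob's budget reaches $C(y|x)$, and it is zero otherwise.

The distribution in Theorem~\ref{th:main} is explicit in the sense of \cite{GR}: it has a description of logarithmic size. However, we find it by exhaustive search. An efficient construction costs one more logarithmic factor in the error term.

\begin{theorem}\label{th:explicit}
For all integers $a,b,c\ge0$ there is a distribution $\mu$ that satisfies (a) and (b) of Theorem~\ref{th:main} with $\Delta=O(\lambda\log n)$, and such that sampling from $\mu$ and computing $\mu(x,y)$ take time $\poly(n/\eps)$.
\end{theorem}

The conclusion of \cite{GR} asks for the optimal key length and communication when the eavesdropper holds a string $e$ correlated with the inputs. We solve the worst-case version of this problem. The profile of a triple consists of the complexities of its seven non-empty subtuples. The signs $\lep,\gep,\eqp$ denote relations that hold up to $O(\lambda)$.

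\begin{theorem}\label{th:side}
Fix the profile of an arbitrary triple $(x_0,y_0,e_0)$ of strings of length $O(n)$, and put
\[
a=C(x_0|y_0),\quad b=C(y_0|x_0),\quad c=I(x_0:y_0),\quad u=I(x_0:e_0),\quad v=I(y_0:e_0).
\]
Call a triple $(x,y,e)$ of strings of length $O(n)$ admissible if it has the same profile up to $O(\lambda)$.

(a) There is a protocol with $\ell_A\lep a$ and $\ell_B=0$ that, on every admissible triple, produces with probability at least $1-\eps$ a common key $z$ with $|z|\gep c-u$ and $C(z|t,e)\ge|z|-O(\log(1/\eps))$. Likewise, $\ell_B\lep b$ and $\ell_A=0$ suffice for $|z|\gep c-v$.

(b) There is a distribution on triples such that, for every protocol, with probability at least $1-\eps$ the triple is admissible and a common output $z$, if there is one, satisfies one of the following:
\[
C(z|t,e)\lep0;\qquad \ell_A\gep a\ \text{ and }\ C(z|t,e)\lep c-u;\qquad \ell_B\gep b\ \text{ and }\ C(z|t,e)\lep c-v.
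\]
\end{theorem}

Part (a) is the algorithmic form of the classical one-way protocol \cite{AC,M}. The new statement is the matching bound (b).

\smallskip
\emph{Extractability of the mutual information.} The lower bounds in \cite{RZ,GR,CRZ,R} use inputs whose mutual information cannot be materialized as a string. They rest on \emph{upper} bounds for the number of edges in a rectangle, which come from random graphs \cite{Raz}, eigenvalues or incidence geometry. We use only a \emph{lower} bound for this number, and non-extractability turns out to be unnecessary. If $G$ is the common prefix graph, the prefix has complexity $O(\lambda)$ given either input, since it is enough to name the copy. The mutual information is then fully extractable, and yet Theorem~\ref{th:main} applies.

\smallskip
\emph{Overview of the proof.} We choose the copies so that every rectangle with both sides slightly larger than $2^c$ has almost as much mass under $\mu$ as under independent inputs. The rectangles of a protocol partition the input space, so this one-sided estimate gives closeness in both directions. Thus a protocol with large rectangles cannot tell $\mu$ from independent inputs, on which no key can be produced.

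To handle an arbitrary protocol, we \emph{freeze} an input as soon as its posterior probability becomes too large. From then on its holder sends bits that leave this probability unchanged. The modified protocol has only large rectangles. Therefore a key can appear only after one of the actual inputs is frozen, and we show that the other party can then nearly identify this input.

\smallskip
\emph{Earlier ideas used in the proof.} Key agreement was reduced to testing independence by Tyagi and Watanabe \cite{TW} and by Bafna, Ghazi, Golowich and Sudan \cite{BGGS}. Correlation located at a hidden index appears in \cite{BGGS,GS}. We replace each bit by noisy repetitions as in Barak, Braverman, Chen and Rao \cite{BBCR}. Joining vertices that share an extractor output, and extracting repeatedly to exhaust a source, go back to Wigderson and Zuckerman \cite{WZ}. Extractors are used as fingerprints for Kolmogorov complexity in \cite{BFL,RZ}.

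\smallskip
\emph{Organization.} Section~2 contains the notation and standard tools. Section~3 constructs the hard distributions. Section~4 proves Theorems~\ref{th:main} and~\ref{th:explicit}, and Section~5 proves Theorem~\ref{th:side}. A standard lemma on fingerprints is proved in the Appendix.

\section{Preliminaries}

\paragraph{Kolmogorov Complexity.}
We write $C(x|y)$ for plain conditional complexity and put $I(x:y)=C(x)+C(y)-C(x,y)$. Logarithms are binary. We use the chain rule
\[
C(x,y|q)=C(x|q)+C(y|x,q)+O(\log(|x|+|y|)),
\]
whose error term does not depend on $q$, and the basic inequalities that follow from it; see \cite{SUV}.

\paragraph{Communication Protocols.}
For given input lengths, a protocol uses finitely many coins and sends a bounded number of bits. Our bounds do not depend on either number. The public coins and the bits sent so far determine who speaks next and whether the conversation is over. Messages are computed by total algorithms. The final computation of the outputs $z_A,z_B$ may diverge, and $z_A=z_B$ means that both are defined and equal.

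We write $\nu$ for the uniform distribution on $X\times Y$. The symbols $\Pr_\mu$ and $\Pr_\nu$ refer to a run on inputs with the indicated distribution. The pairs of (input, private coins) of the two parties that are consistent with a transcript form a rectangle. This gives the following simple fact.

\begin{lemma}\label{l:agree}
For every protocol and every $k$:

(a) $\Pr_\nu[z_A=z_B,\ C(z_A|t)\ge k]=O(2^{-k})$;

(b) on any fixed inputs, $\Pr[z_A=z_B,\ C(z_A|x,t)\ge k]=O(2^{-k})$, and likewise with $y$ in place of $x$.
\end{lemma}
\begin{proof}
In both cases the two outputs are independent given $t$. Let $P(z)$ be the probability, given $t$, that Alice outputs $z$. It is lower semicomputable from $t$ in case (a), and from $(x,t)$ in case (b). The strings with $P(z)>2^{-j}$ can be enumerated, and there are fewer than $2^j$ of them. An index written with exactly $j$ bits shows that they have conditional complexity at most $j+O(1)$. So whenever Bob's output has conditional complexity at least $k$, Alice matches it with probability $O(2^{-k})$.
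\end{proof}

\paragraph{Extractors.}
A function $E:\{0,1\}^N\times\{0,1\}^d\to\{0,1\}^m$ is a \emph{$(k,\delta)$-extractor} if $E(x,s)$ is within statistical distance $\delta$ of uniform whenever $x$ takes each value with probability at most $2^{-k}$ and the seed $s$ is uniform and independent of $x$.

\begin{proposition}[Guruswami, Umans and Vadhan \cite{GUV}]\label{p:guv}
For all $2m\le N$ and $\delta>0$ there is a polynomial-time computable $(2m,\delta)$-extractor with $N$ input bits, $m$ output bits and seed length $O(\log(N/\delta))$.
\end{proposition}

\section{From Graphs to Hard Distributions}

Let $\mu$ be a mixture of $D$ copies of an $(a,b,c)$-graph, and let $\rho(x,y):=\mu(x,y)/\nu(x,y)$. This is $2^c$ times the fraction of copies containing the edge $(x,y)$. We call $x$ and $y$ \emph{neighbors} if $\rho(x,y)>0$. Both marginals of $\mu$ are uniform, and for neighbors
\begin{equation}\label{eq:rho}
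2^c/D\le\rho(x,y)\le2^c .
\end{equation}

\begin{lemma}\label{l:profile}
With probability at least $1-\eps$, the profile of a pair drawn from $\mu$ is within $O(\lambda+\log D+C(\mu))$ of $(a,b,c)$.
\end{lemma}
\begin{proof}
The support of $\mu$ has at most $D2^{a+b+c}$ elements. Hence $C(x)$, $C(y)$, $C(x,y)$ are at most $a+c$, $b+c$, $a+b+c$, up to the stated error. Each $x$, each $y$ and each pair has probability at most $2^{-a-c}$, $2^{-b-c}$ and $2^{-a-b-c}$, respectively. Counting short programs shows that, with probability at least $1-\eps$, none of the three complexities is smaller than its nominal value by more than $O(\lambda)$. Now apply the chain rule.
\end{proof}

We need one further property of $\mu$.

\begin{definition}
Let $K$ be a positive integer. The mixture $\mu$ is \emph{$(K,\eta)$-spread} if
\[
\sum_{x,y}p(x)q(y)\rho(x,y)\ge1-\eta
\]
for all probability distributions $p$ on $X$ and $q$ on $Y$ whose values are at most $1/K$.
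\end{definition}

Such $p$ and $q$ are convex combinations of uniform distributions on $K$-element sets, so it suffices to check those. We give two constructions.

\begin{lemma}[random copies]\label{l:random}
Every $(a,b,c)$-graph $G$ has a $(K,\eta)$-spread mixture of $D$ copies with $K=\lceil2^c/\eta^2\rceil$ and $D=\lceil8n/\eta^2\rceil$.
\end{lemma}
\begin{proof}
Assume $K\le|X|,|Y|$, since otherwise the condition is empty. For $K$-element sets $A\subseteq X$ and $B\subseteq Y$, let $\deg(x,B)$ be the number of edges of $G$ from $x$ to $B$, and put
\[
Z(x,B):=\frac{2^c\deg(x,B)}K,\qquad \Phi(A,B):=\frac1K\sum_{x\in A}\min\{1,Z(x,B)\}.
\]
Choose independent uniform permutations $\varphi_i$ of $X$ and $\psi_i$ of $Y$, for $i=1,\dots,D$. The $i$-th copy consists of the pairs $(x,y)$ such that $(\varphi_i(x),\psi_i(y))$ is an edge of $G$. Then
\begin{equation}\label{eq:phi}
\frac1{K^2}\sum_{x\in A,\,y\in B}\rho(x,y)\ \ge\ \frac1D\sum_{i=1}^D\Phi(\varphi_iA,\psi_iB).
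\end{equation}

Fix $A$ and $B$. For every $x$, the number $\deg(x,\psi_iB)$ is hypergeometric with mean $K2^{-c}$ and variance at most $K2^{-c}$. So $Z=Z(x,\psi_iB)$ has mean $1$ and variance at most $\eta^2$, whence
\[
\mathbb E\min\{1,Z\}=1-\tfrac12\mathbb E|Z-1|\ge1-\eta/2 .
\]
Thus the right-hand side of \eqref{eq:phi} has expectation at least $1-\eta/2$.

For each $i$, reveal the elements of $\psi_iB$ one at a time, and then those of $\varphi_iA$. Replacing one element of $A$ changes $\Phi(A,B)$ by at most $1/K$. Replacing one element of $B$ changes the average of $\min\{1,Z(x,B)\}$ over all $x\in X$ by at most $2^{-c}\cdot2^c/K=1/K$, because each $y$ is adjacent to a fraction $2^{-c}$ of $X$. For any two values of the next revealed element, a transposition couples the final sets so that they differ by at most one replacement.

It follows that the Doob martingale of $\sum_i\Phi(\varphi_iA,\psi_iB)$ has $2KD$ steps, each confined to an interval of length $1/K$. By the Azuma--Hoeffding inequality \cite{McD}, the sum falls $D\eta/2$ below its mean with probability at most
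\[
\exp\Big(-\frac{2(D\eta/2)^2}{2KD/K^2}\Big)=\exp(-\eta^2KD/4)\le\exp(-2nK).
\]
There are at most $2^{2nK}$ pairs $(A,B)$, so some choice of permutations works for all of them.
\end{proof}

\begin{example}[efficient copies of the common prefix graph]\label{ex:explicit}
Put $c_0=c$, $m_i=\lceil c_{i-1}/3\rceil$ and $c_i=c_{i-1}-m_i$, stopping when $c_L=0$. Then $L=O(\log n)$ and $m_1+\dots+m_L=c$. Let $\delta$ be a negative power of two. Let $E_i$ be the $(2m_i,\delta)$-extractor from Proposition~\ref{p:guv} with $2n$ input bits; shorter inputs are padded with zeros.

Cut the first $c$ bits of $x$ into blocks $x_1,\dots,x_L$ of lengths $m_1,\dots,m_L$. Let $x_{>i}$ be the entire part of $x$ after $x_i$. For a tuple of seeds $s=(s_1,\dots,s_L)$ define
\[
F_s(x):=(w_1,\dots,w_L),\qquad w_i:=x_i\oplus E_i(x_{>i},s_i).
\]
Replacing the first $c$ bits of $x$ by $F_s(x)$ is a permutation of $X$. As in a Feistel network, it is inverted block by block, here from $i=L$ down to $i=1$. We use the same definition on $Y$.

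For each pair $(s,s')$, the equation $F_s(x)=F_{s'}(y)$ defines a copy of the common prefix graph. Let $\mu$ be the mixture of all these copies, so that $\log D=O(\log n\cdot\log(n/\delta))$.

To sample from $\mu$, choose $s$, $s'$ and an edge of the common prefix graph, and invert the two permutations. To compute $\mu(x,y)$, note that the $i$-th block of the equation involves only the seeds $s_i,s_i'$. So the fraction of copies containing $(x,y)$ is a product of $L$ factors, each found by trying $\poly(n/\delta)$ pairs of seeds.
\end{example}

\begin{lemma}\label{l:explicit}
The mixture in Example~\ref{ex:explicit} is $(2^{c+2}/\delta,\,4L\delta)$-spread.
\end{lemma}
\begin{proof}
Let $x$ have a distribution $p$ with values at most $\delta2^{-c-2}$. We first show that $F_s(x)$, with uniform $s$, is $2L\delta$-close to uniform.

Fix $i$ and the seeds $s_1,\dots,s_{i-1}$. The tuple $W=(w_1,\dots,w_{i-1},x_i)$ is a function of $x$ with $c-c_{i-1}+m_i$ bits. Except with probability $\delta$, it takes a value of probability at least $\delta2^{-(c-c_{i-1}+m_i)}$. Given such a value, every $x$ has probability at most
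\[
2^{-(c_{i-1}-m_i+2)}\le2^{-2m_i}.
\]
The strings $W$ and $x_{>i}$ together determine $x$, so the same bound holds for every value of $x_{>i}$. Hence $E_i(x_{>i},s_i)$, and therefore $w_i$, is $\delta$-close to uniform given this value of $W$. It follows that $(w_1,\dots,w_i)$ is $2\delta$-close to $(w_1,\dots,w_{i-1})$ followed by an independent uniform block. Summing over $i$ proves the claim.

Now let $q$ satisfy the same bound as $p$. Let $f$ and $g$ be the densities of $F_s(x)$ and $F_{s'}(y)$ with respect to the uniform distribution on $\{0,1\}^c$, where $x\sim p$ and $y\sim q$. Averaging over $\{0,1\}^c$, we get
\[
\sum_{x,y}p(x)q(y)\rho(x,y)=\mathbb E\,fg\ \ge\ \mathbb E\min\{f,1\}+\mathbb E\min\{g,1\}-1\ \ge\ 1-4L\delta.\qedhere
\]
\end{proof}

\section{Bounds with the Freezing Method}

In Sections~4.1 and~4.2, $\mu$ is a $(K,\eta)$-spread mixture of $D$ copies of an $(a,b,c)$-graph, and $\eta$ is a negative power of two.

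\subsection{Distinguishing Correlated Inputs from Independent Ones}

In this subsection protocols have no public coins and need not be computable. Such a protocol is a finite binary tree whose leaves are the transcripts. At a node $\tau$ where Alice speaks, she sends $1$ with probability $f_\tau(x)$, conditional on her input and on reaching $\tau$. Bob's nodes are similar.

Under $\nu$, the inputs remain independent given that the run reaches $\tau$. We denote their conditional distributions by $p_\tau$ and $q_\tau$. For each leaf $t$,
\begin{equation}\label{eq:factor}
\Pr\nolimits_\mu[x,y,t]=\rho(x,y)\Pr\nolimits_\nu[x,y,t]=\rho(x,y)\,p_t(x)\,q_t(y)\Pr\nolimits_\nu[t].
\end{equation}
Call an event \emph{rectangular} if it has the form $\{x\in A_t,\ y\in B_t\}$ for some sets depending on the transcript.

\begin{lemma}\label{l:flat}
Suppose that all values of $p_t$ and $q_t$ are at most $\eta/K$, for every leaf $t$. Then $\Pr_\mu[R]\le\Pr_\nu[R]+4\eta$ for every rectangular event $R$.
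\end{lemma}
\begin{proof}
We first bound $\Pr_\mu[R]$ from below. The leaves with $p_t(A_t)q_t(B_t)<\eta$ contribute at most $\eta$ to $\Pr_\nu[R]$. At any other leaf, $p_t$ conditioned on $A_t$ and $q_t$ conditioned on $B_t$ have values at most $1/K$. By \eqref{eq:factor} and the spread property, $\Pr_\mu[R,t]\ge(1-\eta)\Pr_\nu[R,t]$ at this leaf. Hence $\Pr_\mu[R]\ge\Pr_\nu[R]-2\eta$ for every rectangular $R$.

The complement of a rectangular event is a disjoint union of two rectangular events. Applying the lower bound to both proves the lemma.
\end{proof}

Call a protocol \emph{smooth} if all values of the functions $f_\tau$ lie in $[1/3,2/3]$. The next lemma is the main step. It says that a smooth protocol can detect the correlation only by giving one party a short list that contains the other party's input.

\begin{lemma}\label{l:freeze}
For every smooth protocol $\pi$ there are sets $A(t,y)\subseteq A(t)\subseteq X$ and $B(t,x)\subseteq B(t)\subseteq Y$ with
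\[
|A(t)|,\,|B(t)|\le\frac{2K}\eta,\qquad |A(t,y)|,\,|B(t,x)|\le S:=\frac{4KD}{\eta2^c},
\]
such that for every set $T$ of transcripts
\[
\Pr\nolimits_\mu[\,t\in T,\ x\notin A(t,y),\ y\notin B(t,x)\,]\le\Pr\nolimits_\nu[t\in T]+20\eta .
\]
\end{lemma}
\begin{proof}
Put $\theta:=\eta/(2K)$. If $|X|\le1/\theta$, take $A(t)=X$, let $A(t,y)$ consist of all neighbors of $y$, and let Bob's sets be empty. The average of $\rho(\cdot,y)$ is $1$, so by \eqref{eq:rho} there are at most $|X|D/2^c\le S$ neighbors. The case $|Y|\le1/\theta$ is symmetric. From now on $|X|,|Y|>1/\theta$.

\smallskip
\emph{The modified protocol.} We define a protocol $\pi'$ on the same tree, starting from the root. In this proof $p_\tau,q_\tau$ always refer to $\pi'$. Call $x$ \emph{frozen at $\tau$} if $p_\tau(x)\ge\theta$, and call $y$ frozen at $\tau$ if $q_\tau(y)\ge\theta$. Nothing is frozen at the root.

Suppose Alice speaks at $\tau$. Let $\bar f$ be the $p_\tau$-weighted average of $f_\tau$ over the unfrozen inputs, or $1/2$ if there are none. In $\pi'$ she sends $1$ with probability $f_\tau(x)$ if $x$ is not frozen, and with probability $\bar f$ if it is. Bob's nodes are treated in the same way.

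Under $\nu$, the overall probability that Alice sends $1$ at $\tau$ is $\bar f$. By Bayes' rule, her bit leaves the posterior probability of each frozen input unchanged. By smoothness, it multiplies that of an unfrozen input by at most $2$. It does not change $q_\tau$. Consequently:
\begin{itemize}
\item a frozen input remains frozen at all later nodes;
\item all values of $p_\tau$ and $q_\tau$ are below $2\theta=\eta/K$, so Lemma~\ref{l:flat} applies to $\pi'$.
\end{itemize}

\emph{The lists.} Let $A(t)$ consist of Alice's inputs frozen at the leaf $t$. There are at most $1/\theta$ of them. Order them by the time at which they freeze along the path to $t$, breaking ties lexicographically. Let $A(t,y)$ consist of the first $\lfloor S\rfloor$ neighbors of $y$ in this order, or of all of them if there are fewer. Define $B(t)$ and $B(t,x)$ symmetrically.

\smallskip
\emph{Runs without freezing.} Consider the rectangular event $R=\{t\in T,\ x\notin A(t),\ y\notin B(t)\}$. On this event neither actual input is ever frozen. So it has the same probability for $\pi$ and for $\pi'$, whatever the input distribution. Applying Lemma~\ref{l:flat} to $\pi'$, we obtain for $\pi$
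\begin{equation}\label{eq:nofreeze}
\Pr\nolimits_\mu[R]\le\Pr\nolimits_\nu[R]+4\eta\le\Pr\nolimits_\nu[t\in T]+4\eta .
\end{equation}

\emph{Runs with freezing.} Run $\pi$ and $\pi'$ on the same inputs, with transcripts $t$ and $t'$. Couple the runs so that they follow the same path up to the first node $\tau$ at which $x$ or $y$ is frozen. Put
\[
\Lambda(t',y):=\sum_{x'}p_{t'}(x')\rho(x',y),
\]
and let $R_A$ be the event $\Lambda(t',y)>2$. By \eqref{eq:factor}, $\Pr_\mu[t',y]=\Lambda(t',y)\Pr_\nu[t',y]$, so $\Pr_\nu[R_A]\le\frac12\Pr_\mu[R_A]$. The event $R_A$ is rectangular for $\pi'$, and Lemma~\ref{l:flat} gives $\Pr_\mu[R_A]\le8\eta$.

Suppose that $x$ is frozen at $\tau$ and $R_A$ does not occur. Each neighbor of $y$ frozen at $t'$ contributes at least $\theta2^c/D$ to $\Lambda(t',y)$. So there are at most $2D/(\theta2^c)=S$ such neighbors. Since $\tau$ lies on the path to $t'$, at most $S$ neighbors of $y$ are frozen at $\tau$. Since $\tau$ also lies on the path to $t$, these neighbors come first in the order that defines $A(t,y)$. Hence $x\in A(t,y)$.

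The same argument applies to $y$, with another exceptional event of probability at most $8\eta$. Adding $16\eta$ to \eqref{eq:nofreeze} completes the proof.
\end{proof}

\subsection{From a Secret Key to the Exposure of an Input}

We return to the protocols of Section~2, with public and private coins.

\begin{proposition}\label{p:main}
Let $\Gamma:=16KD/(2^c\eta^3)$. For every protocol and every $k$, outside an event of probability $29\eta+O(2^{-k})$ under $\mu$, each run that yields $k$ secret bits satisfies
\begin{equation}\label{eq:exposed}
\Pr\nolimits_\mu[x\mid y,t]\ge\frac1\Gamma,\qquad \Pr\nolimits_\mu[x\mid t]\ge\frac1{2^c\Gamma},\qquad \ell_A\ge a-\log\frac{2\Gamma}\eta,
\end{equation}
or the three symmetric inequalities for Bob.
\end{proposition}
\begin{proof}
\emph{A test for correlation.} Let $h$ be a public uniformly random function from the finite set of possible outputs to strings of length $\log(1/\eta)$. Extend the protocol as follows. Alice sends one bit saying whether $z_A$ is defined and $C(z_A|t)\ge k$. She then sends $h(z_A)$, or zeros if $z_A$ is undefined. Bob sends one bit saying whether $z_B$ is defined and has this hash value. The extended run \emph{accepts} if both answers are positive. The extension serves only for the analysis, so it does not matter that it is not computable.

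The extra bits take at most $4/\eta$ values. Every run that yields $k$ secret bits accepts. By Lemma~\ref{l:agree}(a), the probability of acceptance under $\nu$ is at most $\eta+O(2^{-k})$.

\smallskip
\emph{Smoothing.} Replace each bit of the extended protocol by a large odd number of repetitions, each flipped independently with probability $1/3$. Both parties continue as if the majority value had been sent. Let $\mathcal N$ be the table of all flips, with one row for each position in the extended conversation. We take enough repetitions that, except with probability $\eta$, the flips are a minority in every row. In that case the noisy transcript $\tilde t$ decodes correctly, and it is determined by $t$, the extra bits and $\mathcal N$.

For each value of the public coins and of $h$, the resulting protocol is smooth. Apply Lemma~\ref{l:freeze} to it, with $T$ the set of noisy transcripts that decode to an accepting run, and average. We allow $\eta$ for incorrect decoding under each of $\mu$ and $\nu$. Then, outside an event of probability $23\eta+O(2^{-k})$, each run that yields $k$ secret bits is decoded correctly and has $x\in A(\tilde t,y)$ or $y\in B(\tilde t,x)$.

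\smallskip
\emph{Removing the auxiliary data.} Let $A^*$ be the union of the lists $A(\tilde t,y)$ over all values of the extra bits. It is determined by $(y,t,h,\mathcal N)$, and $|A^*|\le4S/\eta=\eta\Gamma$. Since $(h,\mathcal N)$ is independent of $(x,y,t)$, the event
\[
x\in A^*\quad\text{and}\quad\Pr\nolimits_\mu[x\mid y,t]<1/\Gamma
\]
has probability at most $\eta$. Similarly, the union of the sets $A(\tilde t)$ is determined by $(t,h,\mathcal N)$ and has at most $8K/\eta^2\le\eta2^c\Gamma$ elements. So, at the cost of $2\eta$, the condition $x\in A(\tilde t,y)$ implies the first two inequalities in \eqref{eq:exposed}.

\smallskip
\emph{Counting Alice's bits.} Fix $y$, Bob's private coins and the public coins. The transcript is then determined by the sequence of bits that Alice sends. So fewer than $2^{\ell+1}$ transcripts have $\ell_A<\ell$. For each of them, at most $\Gamma$ inputs $x$ satisfy the first inequality in \eqref{eq:exposed}. Given the fixed data, each $x$ has probability $\rho(x,y)/|X|\le2^{-a}$. Thus the first inequality holds together with $\ell_A<\ell$ with probability at most $2^{\ell+1-a}\Gamma$. For $\ell=a-\log(2\Gamma/\eta)$ this is $\eta$.

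The last two steps cost $3\eta$ for each party, which gives the stated total.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:explicit}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\eta=\eps/32$, and let $\mu$ be the first mixture, in a fixed order, that satisfies Lemma~\ref{l:random}. It can be found by exhaustive search from $G$, $n$ and $\eps$. Hence $C(\mu)$, $\log D$ and $\log\Gamma$ are all $O(\lambda)$. Lemma~\ref{l:profile} gives (a).

For (b), apply Proposition~\ref{p:main}. The probabilities in \eqref{eq:exposed} are computable from $\mu$ and the description of the protocol, which is part of $t$. Given $(y,t)$, at most $\Gamma$ strings $x$ satisfy the first inequality. Given $t$, at most $2^c\Gamma$ satisfy the second. Specifying $x$ by its index in these lists gives \eqref{eq:alice} with $\Delta=O(\lambda)$. Bob's case gives \eqref{eq:bob}.
\end{proof}

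\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Use Example~\ref{ex:explicit} and Lemma~\ref{l:explicit} in place of Lemma~\ref{l:random}, with $\delta=\Theta(\eps/\log n)$ chosen so that $4L\delta\le\eta$. Then $C(\mu)=O(\lambda)$, while $\log D$ and $\log\Gamma$ are $O(\lambda\log n)$. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
Apply Theorem~\ref{th:main} to the common prefix graph with $\eps=\Theta(1/n)$. Call a pair typical if its profile is within $\Delta$ of $(a,b,c)$. Typical pairs have $O(\log^3n)$ different profiles. Fixing the parameter to any one of these gives a protocol to which part (b) applies. By the union bound, the probability that the pair is typical, the run is successful, and both \eqref{eq:alice} and \eqref{eq:bob} fail is
\[
O(\log^3n)\cdot\big(\eps+O(\log^{-4}n)\big)=o(1).
\]
So with probability at least $1/2-o(1)$ the pair is typical and \eqref{eq:alice} or \eqref{eq:bob} holds. Averaging gives the required pair.
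\end{proof}

\begin{remark}
Neither the number of random bits nor the length of the transcript enters the error terms. Thus the reduction of randomness in \cite[Proposition~1]{GR} is not needed here.
\end{remark}

\section{An Eavesdropper with Side Information}

We use fingerprints with short seeds. The following standard lemma is proved in the Appendix.

\begin{lemma}\label{l:hash}
Given $N=O(n)$ and $\eps$, one can compute a function $H:\{0,1\}^N\times\{0,1\}^d\to\{0,1\}^N$ with $d=O(\lambda)$ and the following properties. Let $H_m$ denote its $m$-bit prefix. For all $x\in\{0,1\}^N$, all strings $q$ and all $m\le N$, each statement below holds with probability at least $1-2\eps$ over $s$.

(a) If $m\le C(x|q)-\gamma\lambda$, where $\gamma$ is a suitable constant, then $C(H_m(x,s)|q,s)\ge m-\log(1/\eps)$.

(b) $C(H_m(x,s)|q)\gep\min\{m,C(x|q)\}$ and $C(x|q,H_m(x,s))\lep\max\{0,C(x|q)-m\}$.
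\end{lemma}

In the next proof we discard a constant number of events of probability $O(\eps)$. Dividing $\eps$ by a constant then gives the theorem as stated.

\begin{proof}[Proof of Theorem~\ref{th:side}]
(a) We use the single source compression theorem from \cite[Section~2]{RZ}. Given $x$ and a number $a'\ge C(x|y)$, a randomized algorithm produces a string of length $a'+O(\lambda)$ that, with probability at least $1-\eps$, is a program for $x$ given $y$. Alice sends such a string for $a'=a+O(\lambda)$, and Bob recovers $x$.

Let $q$ consist of $e$ and the transcript so far. Then $C(x|q)\gep C(x|e)-a\eqp c-u$. Alice sends a fresh seed $s$, and both parties output $H_m(x,s)$ with $m=\max\{0,c-u-O(\lambda)\}$. Lemma~\ref{l:hash}(a) gives secrecy. The second protocol is symmetric.

\smallskip
(b) \emph{The construction.} Put $o=C(e_0|x_0,y_0)$ and $w=C(e_0)-o$. The differences $w-v$, $w-u$ and $w+c-u-v$ are, up to $O(\log n)$, the conditional mutual informations $I(x_0:e_0|y_0)$, $I(y_0:e_0|x_0)$ and $I(x_0:y_0|e_0)$. After changing our numbers by $O(\log n)$, we may therefore assume that they are non-negative integers and
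\[
0\le w-v\le a,\qquad 0\le w-u\le b,\qquad u+v\le w+c .
\]
Put $g=\min\{u,v,c\}$ and $f=w+g-u-v$. These inequalities give $f\ge0$.

Draw $(\hat x,\hat y)$ from the distribution of Theorem~\ref{th:main} for the common prefix graph with parameters $(a,b,c-g)$. Independently choose uniform strings $r$ and $r'$ of lengths $g$ and $o$, and uniform seeds $s,s'$. Split two fingerprints as follows:
\[
H_{w-v}(\hat x,s)=\xi_1\xi_2,\qquad H_{w-u}(\hat y,s')=\zeta_1\zeta_2,\qquad |\xi_1|=u-g,\quad|\zeta_1|=v-g,\quad|\xi_2|=|\zeta_2|=f .
\]
The triple is
\[
x=r\hat x,\qquad y=r\hat y,\qquad e=\langle r,\ \xi_1,\ \zeta_1,\ \xi_2\oplus\zeta_2,\ r'\rangle .
\]

\emph{The profile.} With high probability $r$ and $r'$ are incompressible given the other random choices. So the profile of $(x,y)$ is $(a,b,c)$ up to $O(\lambda)$. Since the seeds are short, $C(e|x,y)\eqp o$.

We have $C(\hat x|y)\eqp a\ge w-v$, so Lemma~\ref{l:hash}(b) gives $C(\xi_1\xi_2|y)\eqp w-v$. Given $y$, the strings $e$ and $\langle\xi_1\xi_2,r'\rangle$ determine each other up to $O(\lambda)$ bits. This and the symmetric argument give
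\[
C(e|y)\eqp w-v+o,\qquad C(e|x)\eqp w-u+o .
\]
Adding up lengths shows that $C(e)\lep w+o$. For the converse, $\xi_1$ is incompressible given $y$, hence given $r$, so $C(r,\xi_1)\eqp u$. The pair $\langle r,\xi_1\rangle$ has complexity $O(\lambda)$ given $e$, and also given $x$. Therefore
\[
C(e)\eqp C(r,\xi_1)+C(e|r,\xi_1)\gep u+C(e|x)\eqp w+o .
\]
These values determine all seven complexities, so the triple is admissible.

\smallskip
\emph{The key.} Regard a protocol on $(x,y)$ as a protocol on $(\hat x,\hat y)$ with additional public coins $r$. Its transcript $\hat t$ satisfies $C(\hat t|t,e)\lep0$. Apply Theorem~\ref{th:main}(b) with $k=\log(1/\eps)$, and let $z$ be a common output. If $C(z|\hat t)<k$, then $C(z|t,e)\lep0$. Otherwise, by symmetry, we may assume that
\[
\ell_A\gep a\qquad\text{and}\qquad C(\hat x|\hat t)\lep c-g .
\]
The seed $s$ is independent of $(\hat x,\hat t)$, and $\xi_1=H_{u-g}(\hat x,s)$. Lemma~\ref{l:hash}(b) with $q=\hat t$ gives
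\[
C(\hat x|\hat t,\xi_1)\lep\max\{0,c-u\}.
\]
By Lemma~\ref{l:agree}(b), $C(z|\hat x,\hat t)\lep0$. Since $e$ contains $\xi_1$, we conclude that $C(z|t,e)\lep\max\{0,c-u\}$. This is the first or the second alternative in the theorem.
\end{proof}

\section{Conclusion}

For every complexity profile, with or without side information, the two one-way protocols are optimal in the worst case up to a logarithmic term. Interaction, private coins and shorter keys give no further saving.

We have not obtained logarithmic precision and a polynomial-time distribution together. The extra factor in Theorem~\ref{th:explicit} comes from the $O(\log n)$ separate seeds in Example~\ref{ex:explicit}. The same proof would give precision $O(\lambda)$ from an efficient, efficiently invertible family of $2^{O(\lambda)}$ permutations whose first $c$ output bits form a $(c+O(\lambda),\eps)$-extractor. We do not know such a family.

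Our results concern the hardest inputs with a given profile. For instance, Theorem~\ref{th:main} applies to a mixture of copies of the graph of strings at a fixed Hamming distance, but not to that graph itself. The exact trade-off for a single copy, asked for in \cite{GR} and related to a conjecture in \cite{LCV}, is not settled here.

\appendix

\section{Proof of Lemma~\ref{l:hash}}

We may assume $N\ge1$. Let $d$ be the least integer with $2^d\ge2N/\eps^2$, and choose $H$ uniformly at random. Fix $m\le N$, a set $A\subseteq\{0,1\}^N$ of size $K_m:=2^{m+2}/\eps^2$, and a set $T\subseteq\{0,1\}^d\times\{0,1\}^m$ of density at most $\eps$. By Hoeffding's inequality, the probability that $(s,H_m(x,s))\in T$ for more than a fraction $2\eps$ of the pairs $(x,s)\in A\times\{0,1\}^d$ is at most
\[
\exp(-2\eps^2K_m2^d)\le\exp(-2NK_m-2^{m+d+2}).
\]
There are at most $2^{NK_m}$ sets $A$ and $2^{2^{m+d}}$ sets $T$. Summing also over $m$, the total failure probability is at most $(N+1)\exp(-4N)<1$. We take the first $H$ for which no failure occurs.

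(a) Let $T$ consist of the pairs $(s,z)$ with $|z|=m$ and $C(z|q,s)<m-\log(1/\eps)$. Its density is less than $\eps$. By the choice of $H$, fewer than $K_m$ strings $x$ satisfy $\Pr_s[(s,H_m(x,s))\in T]>2\eps$. These strings can be enumerated given $q,m,N,\eps$, so each of them has $C(x|q)\le m+O(\lambda)$. For large enough $\gamma$, the given $x$ is not among them.

(b) Put $m'=\min\{m,\lfloor C(x|q)-\gamma\lambda\rfloor\}$. If $m'<0$, both claims are trivial. Otherwise (a), applied to $m'$, gives
\[
C(H_m(x,s)|q)\gep m'\eqp\min\{m,C(x|q)\}.
\]
The fingerprint has complexity $O(\lambda)$ given $x$. So the chain rule yields
\[
C(x|q,H_m(x,s))\eqp C(x|q)-C(H_m(x,s)|q)\lep\max\{0,C(x|q)-m\}.
\]
This completes the proof. \qed

\end{document}
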